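\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\oc}{\mathrm{oc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hg}{\mathbf{g}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\ab}{\alpha\otimes\bar\beta}
\newcommand{\ba}{\beta\otimes\bar\alpha}
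\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[The iterated integral of the adjoint of a weight one form]{Eisenstein series, Artin reciprocity and the iterated integral of the adjoint of a weight one form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivero and Rotger proved in \cite{RR} the adjoint case of a conjecture of Darmon, Lauder and Rotger, which expresses a $p$-adic iterated integral attached to a weight one newform as a regulator of units and $p$-units. We give a short proof of their theorem that uses no $p$-adic Rankin $L$-function and no Euler system. One identity of $q$-expansions relates the integral to the derivative of the $U_p$-eigenvalue along the Hida family, and one application of Artin reciprocity evaluates that derivative. The argument also determines the algebraic constant in the formula and removes the hypotheses on the residual representation.
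\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Rivero and Rotger \cite{RR}, in both of its forms: Theorem A, on a $p$-adic iterated integral, which was conjectured in \cite{DLR2}, and Theorem A', on the $\cL$-invariant of the adjoint of a weight one modular form.

Let $g\in S_1(N,\chi)$ be a normalized newform and let $p\nmid N$ be a prime. We fix an embedding $\bar\Q\subset\bar\Q_p$, and with it a decomposition group $G_{\Q_p}\subset G_\Q$ and an arithmetic Frobenius $\Fr_p$. Write $\alpha,\beta$ for the roots of $X^2-a_p(g)X+\chi(p)$ and put $g_\alpha=g(q)-\beta g(q^p)$. Let $\varrho_g:G_\Q\to\GL_2(L)$ be the odd, absolutely irreducible Artin representation of $g$. Here $L$ is a number field containing $\alpha$, $\beta$ and the coefficients of $g$, with completion $L_p\subset\bar\Q_p$. Our only hypotheses are:
\begin{enumerate}
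\item[(R1)] $\alpha\neq\beta$;
\item[(R2)] there is no real quadratic field, split at $p$, from which $\varrho_g$ is induced.
\end{enumerate}

By a theorem of Bella\"iche and Dimitrov \cite{BeDi}, these hypotheses provide two objects, which we recall in \S\ref{sec:hida}. The first is the linear form $e_{g_\alpha}$ that computes the coefficient of $g_\alpha$ in an overconvergent cusp form of weight one. The second is the Hida family $\hg$ through $g_\alpha$, whose $U_p$-eigenvalue $\alpha_\hg(k)$ is an analytic function of the weight $k$ near $1$. The iterated integral and the analytic $\cL$-invariant are
\[
I_p(g):=e_{g_\alpha}\big(E_0^{[p]}\cdot g_\alpha\big),\qquad
\cL(\ad^0(g_\alpha)):=-\frac{\alpha_\hg'(1)}{\alpha},
\]
where
\[
E_0^{[p]}=\sum_{p\nmid n}\Big(\sum_{d\mid n}d^{-1}\Big)q^n
\]
is the $p$-depleted primitive of the Eisenstein series $E_2$ (see also Remark \ref{rem:siegel}).

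We turn to the arithmetic side. Choose coordinates in which $\varrho_g(\Fr_p)=\left(\begin{smallmatrix}\beta&0\\0&\alpha\end{smallmatrix}\right)$. Let $\ad^0(g)$ be the space of traceless matrices in $M_2(L)$, with $G_\Q$ acting by conjugation, and let $H$ be the number field it cuts out. On the basis
\[
e_1=\mat{1}{0}{0}{-1},\qquad e_{\ab}=\mat{0}{0}{1}{0},\qquad e_{\ba}=\mat{0}{1}{0}{0},
\]
the element $\Fr_p$ has eigenvalues $1$, $\alpha/\beta$ and $\beta/\alpha$. Each element $w$ of
$\cU:=(\cO_H[1/p]^\times\otimes\ad^0(g))^{G_\Q}$ can be written as
\[
w=w_1\otimes e_1+w_{\ab}\otimes e_{\ab}+w_{\ba}\otimes e_{\ba},
\]
with components in $\cO_H[1/p]^\times\otimes L$, a group that we write additively. We extend $\ord_p$ and $\log_p$ to $L$-linear maps from this group to $\bar\Q_p$, with $\ord_p(p)=1$ and $\log_p(p)=0$. The space $\cU$ has a basis $\{u,v\}$ in which $u$ lies in $\cO_H^\times\otimes\ad^0(g)$ and $\ord_p(v_1)=1$; see \S\ref{sec:units}. Fix any such basis.

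\begin{thmA}
One has $\log_p(u_{\ab})\neq0$ and
\[
I_p(g)=\frac{1-p}{4p}\cdot\frac{1}{\log_p(u_{\ab})}\cdot
\det\mat{\log_p u_1}{\log_p u_{\ab}}{\log_p v_1}{\log_p v_{\ab}}.
\]
\end{thmA}

\begin{thmAp}
One has
\[
\cL(\ad^0(g_\alpha))=-\frac12\cdot
\frac{\log_p(u_1)\log_p(v_{\ab})-\log_p(u_{\ab})\log_p(v_1)}{\log_p(u_{\ab})}.
\]
\end{thmAp}

In \cite{RR} these equalities are proved up to a factor in $L^\times$, assuming in addition that $\varrho_g$ is irreducible modulo $p$ and that $\alpha\not\equiv\beta$ modulo $p$. That paper goes on to combine them with an explicit reciprocity law in order to describe a derived Beilinson--Flach class (Theorems B and C there). We do not revisit this application.

We know of two earlier proofs. The original one first identifies $I_p(g)$ with a value of Hida's three-variable $p$-adic Rankin $L$-function, by \cite[Lemma 4.2]{DLR2}. It then applies the functional equation of this function, and reaches $\alpha_\hg'(1)$ through Hida's theorem \cite{Hi2} on the residue of the improved $p$-adic $L$-function. Finally it computes $\alpha'_\hg(1)$ by constructing the deformation class of $\varrho_g$ explicitly, building on \cite{DLR3}. The second proof, due to Rivero \cite{Ri}, also starts from Hida's theorem, and replaces the last step by a study of derivatives of Beilinson--Flach classes. The same regulator was shown to compute the algebraic $\cL$-invariants of Greenberg and of Benois in \cite{RRV} and \cite{DM} respectively; both papers appeal to \cite{RR} for the analytic side. Maksoud \cite{Ma} has recently obtained an Eisenstein analogue, again by way of $p$-adic $L$-functions.

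Our proof has two steps, which are independent of each other.

\vspace{0.2cm}

{\bf (I)} In \S\ref{sec:eis} we multiply the member of $\hg$ of weight $1+k$ by the Eisenstein series of weight $-k$, apply $U_p$ and $e_{g_\alpha}$, and let $k$ tend to $0$. This gives
\[
I_p(g)=\frac{p-1}{2p}\,\cL(\ad^0(g_\alpha)).
\]
The underlying idea, that the pole of the Eisenstein family cancels the zero of $\alpha-\alpha_\hg(1+k)$, is the one behind Hida's theorem. The use of an Eisenstein family tending to a constant alongside a weight one form is also familiar from \cite{DDP}. What we observe is that the idea applies directly to the definition of $I_p(g)$, so that no Rankin $L$-function has to be introduced.

\vspace{0.2cm}

{\bf (II)} In \S\ref{sec:rec} we show that there is a constant $c$ such that
\[
\log_p(w_1)=2\,\cL(\ad^0(g_\alpha))\,\ord_p(w_1)+c\,\log_p(w_{\ab})\qquad\text{for all }w\in\cU.
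\]
The deformation class is never computed: we only record that it is orthogonal to $p$-units. This way of extracting an $\cL$-invariant descends from Greenberg and Stevens \cite{GS}. We borrow its global form from the work on the Gross--Stark conjecture in \cite{DDP}, \cite{DKV} and \cite{BDP}.

\vspace{0.2cm}

The theorems follow in \S\ref{sec:proof} by taking $w=u,v$ and eliminating $c$.

\section{Preliminary notions}

\subsection{Hida families}\label{sec:hida}

Let $S_k^{\oc}(N,\chi)$ be the space of overconvergent cusp forms over $L_p$ of weight $k$, tame level $N$ and character $\chi$. All limits of $q$-expansions are taken for the norm $\|\sum a_nq^n\|=\sup_n|a_n|_p$. The operator $U_p$ sends $\sum a_nq^n$ to $\sum a_{pn}q^n$, and Hida's ordinary projector $e_{\ord}=\lim U_p^{n!}$ has finite-dimensional image on $S_1^{\oc}(N,\chi)$.

Under (R1) and (R2), the eigencurve is \'etale over weight space at $g_\alpha$ \cite[Theorem 1.1]{BeDi}. We use this result, together with the theory of Hida \cite{Hi1} and Wiles \cite{Wi}, in the following standard form; see \cite{BeDi}, and also \cite[\S1]{DLR1} for part (a).

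\begin{theorem}[Hida, Wiles, Bella\"iche--Dimitrov]\label{thm:family}
\leavevmode
\begin{enumerate}
\item[(a)] The generalized Hecke eigenspace of $g_\alpha$ in $e_{\ord}S_1^{\oc}(N,\chi)$ is the line $L_p\,g_\alpha$.
\item[(b)] There are rigid analytic functions $a_n(k)$, bounded by $1$ on a closed disc around $k=1$, such that $g_k=\sum_{n\geq1}a_n(k)q^n$ is a normalized eigenform in $S_k^{\oc}(N,\chi)$ for each integer $k\equiv1\pmod{2(p-1)}$ in the disc, and $g_1=g_\alpha$. We set $\alpha_\hg(k)=a_p(k)$.
\item[(c)] Modulo the square of $\epsilon=k-1$, the Galois representation of this family is a continuous lift $\tilde\varrho:G_\Q\to\GL_2(L_p[\epsilon]/\epsilon^2)$ of $\varrho_g$ such that
\[
\det\tilde\varrho=\chi\cdot(1+\epsilon\log_p\varepsilon_{\cyc}),\qquad
\tilde\varrho|_{G_{\Q_p}}=\mat{*}{*}{0}{\psi}.
\]
Here $\varepsilon_{\cyc}$ is the $p$-adic cyclotomic character, and $\psi$ is the unramified character with $\psi(\Fr_p)=\alpha+\epsilon\,\alpha_\hg'(1)$.
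\end{enumerate}
\end{theorem}

Parts (a) and (b) are needed already to define $I_p(g)$ and $\cL(\ad^0(g_\alpha))$, and part (c) is the usual ordinarity of the Galois representation of a Hida family.

For $F\in S_1^{\oc}(N,\chi)$, the Hecke-equivariant projection of $e_{\ord}F$ to the line in (a) is by definition $e_{g_\alpha}(F)\,g_\alpha$. We shall use only that
\begin{equation}\label{eq:e}
e_{g_\alpha}(g_\alpha)=1,\qquad e_{g_\alpha}\circ U_p=\alpha\, e_{g_\alpha},\qquad e_{g_\alpha}\text{ is continuous.}
\end{equation}
Continuity holds because $\|e_{\ord}F\|\leq\|F\|$ and $e_{\ord}$ has finite rank. Note also that, if $r$ is the radius of the disc in (b), then $\|g_k-g_\alpha\|\leq|k-1|_p/r$. Thus $g_k\to g_\alpha$ as $k\to1$.

\subsection{The Eisenstein family}

Let $\zeta_p(s)$ be the Kubota--Leopoldt zeta function. It has a simple pole at $s=1$ with residue $1-1/p$ \cite[Theorem 5.11]{Wa}. For each positive multiple $k$ of $2(p-1)$, the series
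\[
E_{-k}=\frac{\zeta_p(1+k)}{2}+\sum_{n\geq1}\Big(\sum_{d\mid n,\ p\nmid d}d^{-k-1}\Big)q^n
\]
is an overconvergent modular form of weight $-k$ and tame level $1$ (\cite[\S1.6]{Se}, \cite[Part B]{Co}). So is its $p$-depletion $E_{-k}^{[p]}$, obtained by discarding the terms whose exponent is divisible by $p$. As $k\to0$ in $\Z_p$, we have
\begin{equation}\label{eq:limits}
E_{-k}^{[p]}\longrightarrow E_0^{[p]},\qquad k\,E_{-k}\longrightarrow\frac{p-1}{2p}.
\end{equation}
The first limit holds because $d^{-k}\to1$ uniformly for $d\in\Z_p^\times$. The second follows from the residue of $\zeta_p$, since the non-constant coefficients of $E_{-k}$ lie in $\Z_p$.

\subsection{Units and $p$-units}\label{sec:units}

By Dirichlet's theorem, $L\oplus(\cO_H^\times\otimes L)$ is the permutation representation of $\Gal(H/\Q)$ on the archimedean places of $H$. The valuations identify $(\cO_H[1/p]^\times/\cO_H^\times)\otimes L$ with the permutation representation on the primes above $p$. In $\ad^0(g)$, the group $G_\Q$ fixes only $0$, complex conjugation fixes a line, and $\Fr_p$ fixes exactly $Le_1$. Frobenius reciprocity therefore shows that $(\cO_H^\times\otimes\ad^0(g))^{G_\Q}$ is a line in $\cU$, and that $w\mapsto\ord_p(w_1)$ identifies the quotient with $L$. This gives the basis $\{u,v\}$. It also shows that $\cU$ is unchanged if the $p$-units are taken modulo $p^\Z$, as they are in \cite{RR}.

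Since every $w\in\cU$ is fixed by $\Fr_p$, its components satisfy
\begin{equation}\label{eq:frob}
\Fr_p(w_1)=w_1,\qquad\Fr_p(w_{\ab})=\frac{\beta}{\alpha}\,w_{\ab}.
\end{equation}
Finally, the Baker--Brumer theorem \cite{Br} states that $p$-adic logarithms of algebraic numbers that are linearly independent over $\Q$ remain so over $\bar\Q$. In particular,
\begin{equation}\label{eq:brumer}
\log_p:\cO_H^\times\otimes L\longrightarrow\bar\Q_p\quad\text{is injective.}
\end{equation}

From now on we abbreviate $\cL=\cL(\ad^0(g_\alpha))$.

\section{The iterated integral via the pole of the Eisenstein family}\label{sec:eis}

\begin{propo}\label{prop:eis}
We have $I_p(g)=\dfrac{p-1}{2p}\,\cL$.
\end{propo}

\begin{proof}
Let $k=2(p-1)p^j$ with $j$ large. The coefficients of $q^n$ and $q^{pn}$ in $E_{-k}$ agree for all $n\geq0$, so $E_{-k}^{[p]}=E_{-k}(q)-E_{-k}(q^p)$. Any two power series $F,G$ satisfy $U_p(F(q^p)\,G)=F\cdot U_pG$. Hence
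\[
U_p\big(E_{-k}^{[p]}\,g_{1+k}\big)=U_p\big(E_{-k}\,g_{1+k}\big)-\alpha_\hg(1+k)\,E_{-k}\,g_{1+k}.
\]
All three terms lie in $S_1^{\oc}(N,\chi)$. Applying $e_{g_\alpha}$ and using \eqref{eq:e}, we get
\[
\alpha\cdot e_{g_\alpha}\big(E_{-k}^{[p]}\,g_{1+k}\big)
=\frac{\alpha-\alpha_\hg(1+k)}{k}\cdot e_{g_\alpha}\big(kE_{-k}\,g_{1+k}\big).
\]
Now let $j\to\infty$. By \eqref{eq:e} and \eqref{eq:limits}, the left-hand side tends to $\alpha\,I_p(g)$ and the right-hand side tends to $-\alpha_\hg'(1)\cdot\frac{p-1}{2p}$.
\end{proof}

\begin{remark}\label{rem:siegel}
For any divisor $m$ of $N$, the same proof with $E_{-k}(q^m)$ in place of $E_{-k}$ gives the same value for $e_{g_\alpha}(E_0^{[p]}(q^m)\,g_\alpha)$. In \cite{RR} the primitive $E_0$ is also described as the logarithm of a product of Siegel units indexed by $1\leq a\leq N$. Constant factors aside, that product is Dedekind's $\eta(q^N)$, whose logarithm has $p$-depletion $-E_0^{[p]}(q^N)$. Using this description would therefore only change the sign of $I_p(g)$.
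\end{remark}

\section{The derivative of the $U_p$-eigenvalue via Artin reciprocity}\label{sec:rec}

\begin{propo}\label{prop:rec}
There is a constant $c\in\bar\Q_p$ such that, for all $w\in\cU$,
\begin{equation}\label{eq:key}
\log_p(w_1)=2\cL\,\ord_p(w_1)+c\,\log_p(w_{\ab}).
\end{equation}
\end{propo}

\begin{proof}
Write $\tilde\varrho=(1+\epsilon\kappa)\varrho_g$. As $\varrho_g$ is scalar on $G_H$, the restriction of $\kappa$ to $G_H$ is a continuous homomorphism to $M_2(L_p)$, and
\begin{equation}\label{eq:equiv}
\kappa(\sigma\tau\sigma^{-1})=\varrho_g(\sigma)\,\kappa(\tau)\,\varrho_g(\sigma)^{-1}\qquad(\sigma\in G_\Q,\ \tau\in G_H).
\end{equation}
For a place $\mathfrak q$ of $H$, let $\kappa_{\mathfrak q}:H_{\mathfrak q}^\times\to M_2(L_p)$ be the composite of $\kappa$ with the local Artin map, normalized to send uniformizers to arithmetic Frobenius elements.

\smallskip
{\em The global relation.} The map $\kappa_{\mathfrak q}$ is zero if $\mathfrak q$ is archimedean. If $\mathfrak q$ lies above a prime $\ell\neq p$, then $\kappa_{\mathfrak q}$ kills the local units, because they have a pro-$\ell$ subgroup of finite index. Artin reciprocity thus gives
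\[
\sum_{\mathfrak q\mid p}\kappa_{\mathfrak q}(x)=0\qquad\text{for all }x\in\cO_H[1/p]^\times.
\]
For $\mathfrak q\mid p$, define a linear form on $\cO_H[1/p]^\times\otimes\ad^0(g)$ by $\lambda_{\mathfrak q}(x\otimes A)=\Tr(\kappa_{\mathfrak q}(x)A)$. These forms add up to zero. By \eqref{eq:equiv} and the functoriality of the Artin map we have $\lambda_{\sigma\mathfrak q}\circ\sigma=\lambda_{\mathfrak q}$, so they all agree on $\cU$. Hence each of them vanishes on $\cU$.

Let $\wp$ be the prime of $H$ determined by $\bar\Q\subset\bar\Q_p$. By Theorem \ref{thm:family}(c), $\kappa_\wp$ has the shape $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. Extending $a,b,d$ by $L$-linearity, we can write the equality $\lambda_\wp(w)=0$ as
\begin{equation}\label{eq:orth}
(a-d)(w_1)+b(w_{\ab})=0.
\end{equation}
It remains to evaluate the two terms. Since $p\nmid N$, the extension $H_\wp/\Q_p$ is unramified. Let $f$ be its degree and $\Nm$ its norm.

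\smallskip
{\em The diagonal term.} On $G_{\Q_p}$, the trace of $\kappa$ is $\log_p\varepsilon_{\cyc}$, and its lower right entry is the unramified homomorphism sending $\Fr_p$ to $\alpha_\hg'(1)/\alpha=-\cL$. The Artin map of $\Q_p$ turns these two homomorphisms into $-\log_p$ and $-\cL\ord_p$. By norm compatibility,
\[
a+d=-\log_p\circ\,\Nm,\qquad d=-\cL\,\ord_p\circ\,\Nm.
\]
Since $\Nm(w_1)=f\cdot w_1$ by \eqref{eq:frob}, we obtain
\[
(a-d)(w_1)=f\cdot\big(2\cL\,\ord_p(w_1)-\log_p(w_1)\big).
\]

\smallskip
{\em The off-diagonal term.} The logarithm identifies an open subgroup of $\cO_{H_\wp}^\times$ with a lattice in $H_\wp$, and the powers of $\Fr_p$ span the $\Q_p$-linear maps $H_\wp\to\bar\Q_p$. So $b$, like any continuous homomorphism $H_\wp^\times\to\bar\Q_p$, has the form
\[
b=t\,\ord_p+\sum_{i=0}^{f-1}t_i\,\log_p\circ\,\Fr_p^{\,i}\qquad(t,t_i\in\bar\Q_p).
\]
As $\ord_p$ is invariant under $\Fr_p$ and $\alpha\neq\beta$, equation \eqref{eq:frob} forces $\ord_p(w_{\ab})=0$. Using \eqref{eq:frob} once more,
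\[
b(w_{\ab})=f\,c\,\log_p(w_{\ab}),\qquad\text{where }\ c=\frac1f\sum_{i=0}^{f-1}t_i\,(\beta/\alpha)^i
\]
does not depend on $w$. Substituting both terms in \eqref{eq:orth} and dividing by $f$ gives \eqref{eq:key}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorems A and A']
We have $\ord_p(u_1)=0$ and $\ord_p(v_1)=1$, so Proposition \ref{prop:rec} gives
\begin{equation}\label{eq:two}
\log_p(u_1)=c\,\log_p(u_{\ab}),\qquad\log_p(v_1)=2\cL+c\,\log_p(v_{\ab}).
\end{equation}

Suppose that $\log_p(u_{\ab})=0$. Then $\log_p(u_1)=0$ as well, and \eqref{eq:brumer} gives $u_1=u_{\ab}=0$. Thus $u=u_{\ba}\otimes e_{\ba}$ is a non-zero pure tensor fixed by $G_\Q$, so the line $Le_{\ba}$ is stable under $G_\Q$. The kernel of the nilpotent matrix $e_{\ba}$ is then a line stable under $\varrho_g$, which contradicts irreducibility. (A similar argument appears in \cite[\S4]{BeDi}.)

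Hence $\log_p(u_{\ab})\neq0$, and eliminating $c$ from \eqref{eq:two} yields
\[
2\cL=\log_p(v_1)-\frac{\log_p(u_1)}{\log_p(u_{\ab})}\,\log_p(v_{\ab}).
\]
This is Theorem A'. Theorem A follows from it by Proposition \ref{prop:eis}.
\end{proof}

\begin{remark}
The constant in Theorem A' can be checked when $g$ is a theta series of an imaginary quadratic field in which $p=\mathfrak p\bar{\mathfrak p}$ splits. Take $\mathfrak p$ below $\wp$ and write $\mathfrak p^h=(\pi)$. The family $\hg$ then consists of theta series, and $\alpha_\hg(k)=\alpha\exp\big(\frac{k-1}{h}\log_p\bar\pi\big)$. Thus $\cL=-\frac1h\log_p\bar\pi=\frac1{2h}\log_p(\pi/\bar\pi)$. On the other hand one may take $v=(\pi/\bar\pi)\otimes\frac1h e_1$, and Theorem A' gives $\cL=\frac12\log_p(v_1)$, which is the same number.
\end{remark}

\begin{thebibliography}{DLR3}

\bibitem[BeDi]{BeDi}
J.~Bella\"iche and M.~Dimitrov, {\em On the eigencurve at classical weight one points}, Duke Math. J. {\bf 165} (2016), 245--266.

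\bibitem[BDP]{BDP}
A.~Betina, M.~Dimitrov, and A.~Pozzi, {\em On the failure of Gorensteinness at weight 1 Eisenstein points of the eigencurve}, arXiv:1804.00648.

\bibitem[Br]{Br}
A.~Brumer, {\em On the units of algebraic number fields}, Mathematika {\bf 14} (1967), 121--124.

\bibitem[Co]{Co}
R.~Coleman, {\em $p$-adic Banach spaces and families of modular forms}, Invent. Math. {\bf 127} (1997), 417--479.

\bibitem[DLR1]{DLR1}
H.~Darmon, A.~Lauder, and V.~Rotger, {\em Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi {\bf 3} (2015).

\bibitem[DLR2]{DLR2}
H.~Darmon, A.~Lauder, and V.~Rotger, {\em Gross--Stark units and $p$-adic iterated integrals attached to modular forms of weight one}, Ann. Math. Qu\'ebec {\bf 40} (2016), 325--354.

\bibitem[DLR3]{DLR3}
H.~Darmon, A.~Lauder, and V.~Rotger, {\em First order $p$-adic deformations of weight one newforms}, in ``$L$-functions and automorphic forms'', Springer, 2017.

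\bibitem[DDP]{DDP}
S.~Dasgupta, H.~Darmon, and R.~Pollack, {\em Hilbert modular forms and the Gross--Stark conjecture}, Ann. of Math. {\bf 174} (2011), 439--484.

\bibitem[DKV]{DKV}
S.~Dasgupta, M.~Kakde, and K.~Ventullo, {\em On the Gross--Stark conjecture}, Ann. of Math. {\bf 188} (2018), 833--870.

\bibitem[DM]{DM}
M.~Dimitrov and A.~Maksoud, {\em $\cL$-invariants of Artin motives}, arXiv:2205.09719.

\bibitem[GS]{GS}
R.~Greenberg and G.~Stevens, {\em $p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. {\bf 111} (1993), 407--447.

\bibitem[Hi1]{Hi1}
H.~Hida, {\em Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. {\bf 85} (1986), 545--613.

\bibitem[Hi2]{Hi2}
H.~Hida, {\em A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier {\bf 38} (1988), no.~3, 1--83.

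\bibitem[Ma]{Ma}
A.~Maksoud, {\em On Hecke algebras at exceptional Eisenstein primes}, arXiv:2610.35559.

\bibitem[Ri]{Ri}
\'O.~Rivero, {\em Derivatives of Beilinson--Flach classes, Gross--Stark formulas and a $p$-adic Harris--Venkatesh conjecture}, Doc. Math. {\bf 28} (2023), 105--131. See also arXiv:2103.00990.

\bibitem[RiRo]{RR}
\'O.~Rivero and V.~Rotger, {\em Derived Beilinson--Flach elements and the arithmetic of the adjoint of a modular form}, J. Eur. Math. Soc. {\bf 23} (2021), arXiv:1806.10022.

\bibitem[RRV]{RRV}
M.~Roset, V.~Rotger, and V.~Vatsal, {\em On the $\cL$-invariant of the adjoint of a weight one modular form}, arXiv:1912.05518.

\bibitem[Se]{Se}
J.-P.~Serre, {\em Formes modulaires et fonctions z\^eta $p$-adiques}, in ``Modular functions of one variable III'', Lecture Notes in Math. {\bf 350} (1973), 191--268.

\bibitem[Wa]{Wa}
L.~Washington, {\em Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. {\bf 83}, Springer, 1997.

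\bibitem[Wi]{Wi}
A.~Wiles, {\em On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. {\bf 94} (1988), 529--573.

\end{thebibliography}
\end{document}
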